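\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newtheorem{remark}{{\sc Remark}}

\title[Airy scaling around the caustic]{A short proof of the Airy scaling
of Harmonic Oscillator eigenspace projections around the caustic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hanin, Zelditch and Zhou on the
eigenspace projection kernels of the isotropic Harmonic Oscillator in an
$\hbar^{2/3}$-neighborhood of the caustic. The kernel is a Fourier
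coefficient of the Mehler kernel. On a suitable circle, one elementary
inequality bounds the whole integrand by a Gaussian, and the theorem then
follows from the Taylor expansion of $\tanh$. Steepest descent is not used.
The argument also improves the remainder from $O(\hbar^{1/3})$ to the optimal
order $O(\hbar^{2/3})$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the isotropic Harmonic Oscillator
\[
\widehat H_\hbar=-\frac{\hbar^2}{2}\Delta+\frac{|x|^2}{2}
\qquad\text{on } L^2(\R^d),
\]
whose eigenvalues are $\hbar(n+d/2)$, $n=0,1,2,\dots$. We work at the energy
$E=1/2$, which is an eigenvalue exactly when
\[
\hbar=\frac{1}{2N+d},\qquad N=0,1,2,\dots,
\]
and we write $\Pi_\hbar(x,y)$ for the kernel of the orthogonal projection
onto its eigenspace. The limit $\hbar\to0$ is always taken along this
sequence.

The unit sphere is the caustic: it separates the classically allowed region
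$|x|<1$ from the forbidden region $|x|>1$. For $d=1$, the passage from one
region to the other is described by the Airy asymptotics of Hermite functions
\cite[Theorem 8.22.9]{Sz}. Hanin, Zelditch and Zhou \cite[Theorem 1.1]{HZZ2}
found the counterpart for $\Pi_\hbar$ in every dimension and applied it to
nodal sets of random eigenfunctions. Our purpose is to prove their theorem by
a simpler argument.

To state it, fix a unit vector $x_0$. For $u\in\R^d$ let $u_1=\lan x_0,u\ran$
and $u'=u-u_1x_0\in x_0^\perp\cong\R^{d-1}$. The limiting kernel is
\begin{multline}\label{Pi0}
\Pi_0(u,v)=2^{2/3}(2\pi)^{1-d}\int_{\R^{d-1}}e^{i\lan u'-v',p\ran}\\
\times\Ai\bigl(2^{1/3}(u_1+|p|^2/2)\bigr)
\Ai\bigl(2^{1/3}(v_1+|p|^2/2)\bigr)\,dp ,
\end{multline}
where for $d=1$ the integral means evaluation at $p=0$. Put
$c_d=2^{1-d}\pi^{-d/2}$.

\begin{theo}\label{main}
As $\hbar\to0$, uniformly for $u,v$ in compact subsets of $\R^d$,
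\begin{equation}\label{off}
\Pi_\hbar(x_0+\hbar^{2/3}u,\,x_0+\hbar^{2/3}v)
=\hbar^{(1-2d)/3}\bigl(\Pi_0(u,v)+O(\hbar^{2/3})\bigr).
\end{equation}
In particular, the left side equals
$\hbar^{(1-2d)/3}\Pi_0(u,v)(1+O(\hbar^{2/3}))$, uniformly on every compact
set on which $\Pi_0$ has no zero.

On the diagonal, if $|x|^2=1+\hbar^{2/3}s+O(\hbar^{4/3})$, then
\begin{equation}\label{diag}
\Pi_\hbar(x,x)=c_d\,\hbar^{(1-2d)/3}\Ai_{-d/2}(s)
\bigl(1+O(\hbar^{2/3})\bigr).
\end{equation}
For $d\ge2$ the function $\Ai_{-d/2}$ is positive, and \eqref{diag} is
uniform for $s$ in any compact set. For $d=1$ it is uniform on compact sets
that avoid the zeros of $\Ai_{-1/2}$.
\end{theo}

Here $\Ai_k$ denotes the weighted Airy function
\begin{equation}\label{Aik}
\Ai_k(s)=\frac1{2\pi i}\int_\ccal T^k e^{T^3/3-sT}\,dT,\qquad k,s\in\R,
\end{equation}
with $\ccal$ a path in the right half-plane from $e^{-i\pi/3}\infty$ to
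$e^{i\pi/3}\infty$. Thus $\Ai_0=\Ai$.

\begin{remark}
In \cite{HZZ2} both remainders are written as a factor $1+O(\hbar^{1/3})$.
Theorem \ref{main} gives this, with a better exponent, wherever the leading
term is non-zero. Near the zeros of $\Pi_0$ the remainder must be understood
additively, as in \eqref{off}. We check in \S\ref{S:rem} that for $d\ge2$ no
uniform relative estimate can hold there, and that the exponent $2/3$ cannot
be increased.
\end{remark}

The only earlier proof of the theorem known to us is the original one.
There is a parallel theory for the projection onto all levels below $E$. Its
edge limit was derived from the propagator by Dean, Le Doussal, Majumdar and
Schehr \cite{DLMS}. It was proved for general potentials by Deleporte and
Lambert \cite{DL}, and for the oscillator, by steepest descent, by Akemann,
Duits and Molag \cite{ADM}.

The earlier work closest to ours in method is K\"osters' paper \cite{K} on
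characteristic polynomials of Wigner matrices. He finds the edge limit of the
$N$-th coefficient of a generating function of Mehler type by integrating
over the circle $|z|=1-N^{-1/3}$, with a Gaussian estimate away from $z=1$.
The choice of a circle at distance of order $N^{-1/3}$ from the unit circle,
the idea of a Gaussian estimate on it, and the limiting integral \eqref{Aiq}
below are all found there. His result \cite[Proposition 2.1]{K} concerns a
different amplitude and is a pointwise limit with no rate, so it does not
contain Theorem \ref{main}.

\subsection{Outline of the proof}
As in \cite{HZZ1,HZZ2}, we start from Mehler's formula, which is the only
fact about Hermite functions that we quote beyond their being an eigenbasis.
It expresses $\Pi_\hbar$ as an integral over a circle $z=e^{-2t}$,
$\Re t=\eps$, and we take $\eps=\hbar^{1/3}$. There are then three steps.
\begin{enumerate}
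\item[(i)] The integrand and its formal limit lie under the same Gaussian
everywhere (Lemma \ref{gauss}).
\item[(ii)] Their difference is at most $\eps^2$ times a polynomial times
that Gaussian (Proposition \ref{compare}). Passing from (i) to (ii) is the
usual device in local limit theorems \cite[Chapter XVI]{Fe}.
\item[(iii)] One Gaussian integral identifies the limit with \eqref{Pi0}
(Lemma \ref{product}).
\end{enumerate}

The proof in \cite{HZZ2} moves the contour onto gradient lines of the phase,
bends it around a singularity and divides it into three parts, which are
handled by an excision lemma and a trimming lemma. None of this is needed
here. Nor is the separate contour estimate for the positivity of $\Ai_{-d/2}$
\cite[Proposition 4.1]{HZZ2}, because by (iii) this function is the integral
of a square.

The proof in \cite{K} expands in powers of $N^{-1/3}$ on a central arc,
where two orders of divergent terms cancel. It estimates the outer arcs
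beyond a large threshold and concludes by a double limit. We use instead the
variable $t$ and the parameter $2N+d$. The cancellation then reduces to
$t-\tanh t=t^3/3+O(t^5)$, and the Gaussian bound is a one-line inequality on
the full circle. No threshold or double limit remains. The absence of a
$t^4$ term is the reason for the better remainder.

\subsection*{Notation}
Throughout,
\[
\eps=\hbar^{1/3}\in(0,1],\qquad T=1+i\tau\quad(\tau\in\R),\qquad t=\eps T,
\]
except where $T$ or $t$ is declared to be a general complex variable. Powers
of $T$ are principal. The letter $C$ denotes constants that depend only on
$d$.

\section{Background}

\subsection{Eigenspaces and the Mehler formula}
Let $h_k$ be the $L^2$-normalized Hermite functions on $\R$. The functions
$\phi_\beta(x)=\hbar^{-d/4}\prod_jh_{\beta_j}(x_j/\sqrt\hbar)$ form an
orthonormal eigenbasis of $\widehat H_\hbar$, with eigenvalues
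$\hbar(|\beta|+d/2)$. Put
$P_n(x,y)=\sum_{|\beta|=n}\phi_\beta(x)\phi_\beta(y)$, so that
$\Pi_\hbar=P_N$.

Mehler's formula \cite[Lemma 1.1.1]{Th} states that, for $\xi,\eta\in\R$ and
complex $|z|<1$,
\[
\sum_{k\ge0}h_k(\xi)h_k(\eta)z^k
=\frac{\exp\bigl(-\frac{1-z}{1+z}\frac{(\xi+\eta)^2}{4}
-\frac{1+z}{1-z}\frac{(\xi-\eta)^2}{4}\bigr)}{\sqrt{\pi(1-z^2)}} .
\]
Multiply $d$ copies and set $z=e^{-2t}$. For every complex $t$ with
$\Re t>0$ we obtain
\begin{equation}\label{mehler}
\sum_{n\ge0}e^{-(2n+d)t}P_n(x,y)
=\frac{\exp\bigl(-\frac{|x+y|^2\tanh t+|x-y|^2\coth t}{4\hbar}\bigr)}
{(2\pi\hbar\sinh2t)^{d/2}} .
\end{equation}
The power is the holomorphic branch on $\Re t>0$ that is positive for real
$t$. Being a power series in $z$ times $e^{-dt}$, the sum converges uniformly
on each vertical line.

\subsection{Spectral projections}
Multiply \eqref{mehler} by $e^{(2N+d)t}=e^{t/\hbar}$ and average over
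$t=\eps+i\theta$, $|\theta|\le\pi/2$. Only the term $n=N$ survives. Define
$\sigma\in\R$ and $q\ge0$ by
\begin{equation}\label{sq}
\tfrac14|x+y|^2=1+\eps^2\sigma,\qquad \tfrac14|x-y|^2=\eps^4q .
\end{equation}
The substitution $\theta=\eps\tau$ gives the exact formula
\begin{equation}\label{exact}
\Pi_\hbar(x,y)=c_d\,\eps^{1-2d}\,\frac1{2\pi}\int_\R F_\eps(\tau)\,d\tau ,
\end{equation}
where $F_\eps(\tau)=0$ for $|\tau|>\pi/(2\eps)$, and otherwise
\[
F_\eps(\tau)=\Bigl(\frac{2\eps}{\sinh2t}\Bigr)^{d/2}
\exp\Bigl(\frac{t-(1+\eps^2\sigma)\tanh t}{\eps^3}-\eps q\coth t\Bigr).
\]
We shall compare $F_\eps$ with
\[
F_0(\tau)=T^{-d/2}\exp\Bigl(\frac{T^3}{3}-\sigma T-\frac qT\Bigr).
\]

\subsection{Weighted Airy functions}\label{S:airy}
If $T=\rho+i\tau$ with $0<\rho\le|\tau|$, then
$\Re(T^3/3-sT)\le-\rho(\frac23\tau^2-|s|)$. By Cauchy's theorem, the path in
\eqref{Aik} may therefore be replaced by any vertical line in the right
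half-plane. Returning to $T=1+i\tau$, we define for $q\ge0$
\begin{equation}\label{Aiq}
\Ai_k(s,q)=\frac1{2\pi}\int_\R T^k
\exp\Bigl(\frac{T^3}3-sT-\frac qT\Bigr)d\tau ,
\end{equation}
so that $\Ai_k(s,0)=\Ai_k(s)$. The exponential has modulus at most
$e^{1/3-s-\tau^2}$. Hence $\Ai_k(s,q)=O(e^{-s})$ uniformly in $q$, and the
same holds for $\partial_s\Ai_k(s,q)=-\Ai_{k+1}(s,q)$.

\section{The tube region: Proof of Theorem \ref{main}}

\subsection{A Gaussian bound}

\begin{lem}\label{gauss}
Let $|\eps^2\sigma|\le1/4$ and $q\ge0$. For all $\tau\in\R$,
\[
M(\tau):=\max\bigl(|F_\eps(\tau)|,|F_0(\tau)|\bigr)\le e^{3-\sigma-\tau^2/4}.
\]
\end{lem}

\begin{proof}
We have $|F_0|\le e^{1/3-\sigma-\tau^2}$, so it remains to bound $F_\eps$ when
$\theta=\eps\tau$ lies in $[-\pi/2,\pi/2]$. There
\[
\Re\tanh t=\frac{\sinh\eps\cosh\eps}{1+\sinh^2\eps-\sin^2\theta}
\ge\eps\,(1-\sinh^2\eps+\sin^2\theta)
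\ge\eps+\eps^3\Bigl(\frac{\tau^2}{3}-2\Bigr).
\]
The first inequality uses $\sinh\eps\cosh\eps\ge\eps$ and $1/(1+r)\ge1-r$ for
$r>-1$. The second uses $\sinh^2\eps\le2\eps^2$ and
$\sin^2\theta\ge\theta^2/3$. With $a=1+\eps^2\sigma\in[\frac34,\frac54]$, it
follows that
\[
\Re\frac{t-a\tanh t}{\eps^3}\le-\sigma+a\Bigl(2-\frac{\tau^2}3\Bigr)
\le3-\sigma-\frac{\tau^2}4 .
\]
The other two factors of $F_\eps$ have modulus at most $1$. Indeed,
$|\sinh2t|\ge\sinh2\eps\ge2\eps$, and $\Re\coth t>0$ because $\Re\tanh t>0$.
\end{proof}

\subsection{Comparison with the limit}

\begin{prop}\label{compare}
Let $|\eps^2\sigma|\le1/4$ and $q\ge0$. Then
\[
\Bigl|\frac1{2\pi}\int_\R F_\eps\,d\tau-\Ai_{-d/2}(\sigma,q)\Bigr|
\le C\eps^2(1+|\sigma|+q)\,e^{-\sigma}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{gauss} and \eqref{Aiq}, it is enough to prove and integrate the
pointwise inequality
\begin{equation}\label{point}
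|F_\eps-F_0|\le C\eps^2(1+|\sigma|+q)\,|T|^5M .
\end{equation}
If $|t|\ge1$ this is immediate, since $|F_\eps-F_0|\le2M$ and
$\eps^2|T|^5\ge|t|^2\ge1$. If $|t|<1$, then $F_\eps=F_0e^R$ with
\[
R=\frac1{\eps^3}\Bigl(t-\tanh t-\frac{t^3}3\Bigr)
+\frac\sigma\eps\,(t-\tanh t)
+\eps q\Bigl(\frac1t-\coth t\Bigr)
+\frac d2\log\frac{2t}{\sinh2t}.
\]
The four functions of $t$ displayed here are holomorphic in the disc
$|t|<\pi/2$, and they vanish at $0$ to orders $5$, $3$, $1$ and $2$. As
$t=\eps T$ and $|T|\ge1$, we get $|R|\le C\eps^2(1+|\sigma|+q)|T|^5$. Finally,
\[
|F_\eps-F_0|=\Bigl|R\int_0^1F_0e^{\lambda R}\,d\lambda\Bigr|\le|R|\,M,
\]
because $|F_0e^{\lambda R}|$ is monotone in $\lambda$. This proves
\eqref{point}.
\end{proof}

\subsection{The limiting kernel}
The case $d=1$ of the next lemma is the known product formula for Airy
functions; see \cite{R} for special cases, and \cite[Lemma 3.1]{K} and
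\cite[Lemma A.2]{HZZ2} in general. The same change of variables works in all
dimensions at once.

\begin{lem}\label{product}
$\Pi_0(u,v)=c_d\Ai_{-d/2}\bigl(u_1+v_1,\tfrac14|u-v|^2\bigr)$.
\end{lem}

\begin{proof}
Taking the line $\Re T=2^{-1/3}$ in \eqref{Aik} and rescaling gives
\[
2^{1/3}\Ai(2^{1/3}r)=\frac1{2\pi}\int_\R e^{T^3/6-rT}\,d\tau .
\]
Insert this for both Airy factors in \eqref{Pi0}. Write the two integration
variables as $T-i\eta$ and $T+i\eta$ with $\eta\in\R$; the Jacobian is $2$.
Since $(T-i\eta)^3+(T+i\eta)^3=2T^3-6T\eta^2$, putting $\xi=\eta x_0+p$ gives
\[
\Pi_0(u,v)=\frac{2}{(2\pi)^{d+1}}\int_\R\int_{\R^d}
e^{T^3/3-(u_1+v_1)T-T|\xi|^2+i\lan u-v,\xi\ran}\,d\xi\,d\tau .
\]
The integrand has modulus $e^{1/3-u_1-v_1-\tau^2-|\xi|^2}$, which justifies
the use of Fubini's theorem. The Gaussian integral in $\xi$ equals
$(\pi/T)^{d/2}e^{-|u-v|^2/(4T)}$, and $2(2\pi)^{-d}\pi^{d/2}=c_d$.
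\end{proof}

\subsection{Completion of the proof}
For $x=x_0+\eps^2u$ and $y=x_0+\eps^2v$, the parameters \eqref{sq} are
\begin{equation}\label{squv}
\sigma=u_1+v_1+\tfrac14\eps^2|u+v|^2,\qquad q=\tfrac14|u-v|^2 .
\end{equation}
They stay bounded when $u,v$ do, so Proposition \ref{compare} applies for
small $\eps$. Together with \eqref{exact}, it gives
\begin{equation}\label{concl}
\eps^{2d-1}\Pi_\hbar(x,y)=c_d\Ai_{-d/2}(\sigma,q)+O(\eps^2).
\end{equation}
By the derivative bound of \S\ref{S:airy}, replacing $\sigma$ by $u_1+v_1$
costs another $O(\eps^2)$. Lemma \ref{product} now yields \eqref{off}. The
relative form follows because $\Pi_0$ is continuous.

If $y=x$ and $|x|^2=1+\eps^2s+O(\eps^4)$, then $q=0$ and
$\sigma=s+O(\eps^2)$. In the same way, the right side of \eqref{concl} is
$c_d\Ai_{-d/2}(s)+O(\eps^2)$. This is \eqref{diag} on any compact set where
$\Ai_{-d/2}\ne0$. For $d\ge2$, Lemma \ref{product} with $u=v=sx_0/2$ gives
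\[
c_d\Ai_{-d/2}(s)=2^{2/3}(2\pi)^{1-d}\int_{\R^{d-1}}
\Ai\bigl(2^{-2/3}(s+|p|^2)\bigr)^2\,dp>0,
\]
since $\Ai$ is real on $\R$ and has isolated zeros. Theorem \ref{main} is
proved. \qed

\section{The form of the remainder}\label{S:rem}

This section is not needed for the proof. It justifies the two assertions of
Remark 1. Let $d\ge2$, and let $w$ be a unit vector orthogonal to $x_0$.

\subsection{The zeros of the limit}
We show that there is a compact set $K$ on which $\Pi_0$ vanishes, but on
which the left side of \eqref{off} is not identically zero for any large $N$.
This rules out a uniform relative estimate on $K$.

By Fourier inversion in \eqref{Pi0},
\[
\int_{\R^{d-1}}\Pi_0(u,v)\,du'=2^{2/3}\Ai(2^{1/3}u_1)\Ai(2^{1/3}v_1),
\]
which is negative for suitable $u_1,v_1$. The kernel $\Pi_0$ is real and
continuous, and it is positive on the diagonal. So it has a zero $(u,v)$, and
by \eqref{Pi0} it vanishes on
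\[
K=\{(u+rw,v+rw):0\le r\le1\}.
\]
Along $K$, the parameter $q$ in \eqref{squv} is constant, while $\sigma$
fills an interval of positive length.

Suppose the left side of \eqref{off} vanished on $K$ for infinitely many $N$.
For those $N$, the integral $\int F_\eps\,d\tau$ would vanish for all
$\sigma$, since it is entire in $\sigma$. Proposition \ref{compare} would
then force $\Ai_{-d/2}(\cdot,q)\equiv0$. This is impossible: by \eqref{Aiq},
$e^s\Ai_{-d/2}(s,q)$ is the Fourier transform of a non-zero integrable
function of $\tau$.

\subsection{Optimality of the exponent}
The function $\Ai_{-d/2}$ is positive and tends to $0$ at $+\infty$, so we
can choose $b$ with $\Ai_{-d/2}'(2b)\ne0$. Let $u=bx_0+w$. The point
$x_0+\eps^2u$ has the same norm as $x_0+\eps^2\tilde u$ for some
\[
\tilde u=\bigl(b+\eps^2/2+O(\eps^4)\bigr)x_0 .
\]
By \eqref{exact}, $\Pi_\hbar(x,x)$ takes the same value at these two points.
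On the other hand, Lemma \ref{product} gives
\[
\Pi_0(\tilde u,\tilde u)-\Pi_0(u,u)=c_d\,\eps^2\Ai_{-d/2}'(2b)+O(\eps^4).
\]
Hence the remainder in \eqref{off} is not $o(\hbar^{2/3})$ uniformly on
compact sets.

\begin{thebibliography}{DLMS}

\bibitem[ADM]{ADM} G. Akemann, M. Duits and L. D. Molag, \emph{The elliptic
Ginibre ensemble: a unifying approach to local and global statistics for
higher dimensions}, arXiv:2203.00287.

\bibitem[DLMS]{DLMS} D. S. Dean, P. Le Doussal, S. N. Majumdar and G. Schehr,
\emph{Universal ground-state properties of free fermions in a $d$-dimensional
trap}, EPL \textbf{112} (2015), 60001.

\bibitem[DL]{DL} A. Deleporte and G. Lambert, \emph{Universality for free
fermions and the local Weyl law for semiclassical Schr\"odinger operators},
J. Eur. Math. Soc. \textbf{27} (2025), 3929--4026.

\bibitem[Fe]{Fe} W. Feller, \emph{An Introduction to Probability Theory and
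Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem[HZZ1]{HZZ1} B. Hanin, S. Zelditch and P. Zhou, \emph{Nodal sets of
random eigenfunctions for the isotropic harmonic oscillator}, Int. Math. Res.
Not. (2015), 4813--4839.

\bibitem[HZZ2]{HZZ2} B. Hanin, S. Zelditch and P. Zhou, \emph{Scaling of
Harmonic Oscillator eigenfunctions and their nodal sets around the caustic},
arXiv:1602.06848.

\bibitem[K]{K} H. K\"osters, \emph{Asymptotics of characteristic polynomials
of Wigner matrices at the edge of the spectrum}, arXiv:0805.3044.

\bibitem[R]{R} W. H. Reid, \emph{Integral representations for products of
Airy functions}, Z. Angew. Math. Phys. \textbf{46} (1995), 159--170.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer.
Math. Soc., 1975.

\bibitem[Th]{Th} S. Thangavelu, \emph{Lectures on Hermite and Laguerre
Expansions}, Princeton Univ. Press, 1993.

\end{thebibliography}

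\end{document}
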